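\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
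\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Minimal models as blow-ups at MCM modules]{Crepant resolutions and minimal models as blow-ups at maximal Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C14, 14E16, 14E30, 14B05}

\begin{abstract}
We study which birational models of a singularity are Raynaud--Gruson blow-ups at maximal Cohen--Macaulay modules. We prove that every projective crepant resolution, every minimal model and the canonical model of a normal Gorenstein threefold singularity is such a blow-up. The same holds for projective crepant resolutions of any dimension whose fibres have dimension at most two. For an arbitrary normal surface singularity we determine all the normal blow-ups: they are the models on which no exceptional curve is a common zero of the $2$-forms of the singularity. In particular the minimal resolution is always the blow-up at one reflexive module. In every dimension, each crepant resolution or minimal model of a Gorenstein singularity is dominated by such a blow-up, and each divisor of non-positive discrepancy appears on one.
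\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a normal Cohen--Macaulay singularity over $\CC$ and $M$ a finitely generated $\cO_X$-module. The Raynaud--Gruson blow-up $\Bl_M(X)\to X$ is the universal birational morphism that makes $M$ locally free modulo torsion \cite{RG,Vi}. Every projective birational morphism has this form for some $M$. The situation is very different if $M$ is required to be maximal Cohen--Macaulay (MCM). A smooth point then has no non-trivial blow-up, and the blow-ups of a singular point carry the geometric McKay correspondence. This leads to a basic question: \emph{which birational models of $X$ are blow-ups at MCM modules?}

Building on Artin--Verdier \cite{AV} and Wunram \cite{Wu}, Gustavsen and Ile \cite{GI} answered it for rational surface singularities: one obtains exactly the partial resolutions dominated by the minimal resolution. They also proved the conjectures of Curto and Morrison \cite{CM} that realize threefold flops by matrix factorizations. The modules involved are those of Van den Bergh \cite{VdB}, whose construction applies to crepant morphisms with one-dimensional fibres. For non-rational Gorenstein surfaces, Fern\'andez de Bobadilla and Romano-Vel\'azquez \cite{BR} matched the indecomposable special modules with the divisors of discrepancy zero. Romano-Vel\'azquez \cite{Ro} proved that the blow-ups at these modules are normal. He also described the normalized blow-up at any reflexive module through the first Chern class of its full sheaf.

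When a surface is contracted to a point, the examples known to us come from additional structure, such as a grading or a tilting bundle. The main one is the $G$-Hilbert scheme of a finite group $G\subset\mathrm{SL}_3(\CC)$, which is a crepant resolution \cite{BKR} and is the blow-up of $\CC^3/G$ at the module of all functions on $\CC^3$. But a crepant resolution of a threefold need not have a tilting bundle \cite{Dao}. Our first result requires no such structure (Theorem~\ref{th:two}). The word \emph{modification} always includes projectivity; see \S\ref{ss:setting} for the conventions.

\begin{itheorem}\label{th:I}
Let $X$ be a normal Gorenstein singularity and $Y\to X$ an algebraic modification with $K_{Y/X}\le 0$. Assume that either
\begin{enumerate}
\item $\dim X=3$ and $Y$ has canonical singularities, or
\item $Y$ is smooth and the fibres have dimension at most two.
\end{enumerate}
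Then $Y\cong\Bl_M(X)$ for some MCM module $M$.
\end{itheorem}

In dimension three this covers all crepant resolutions, all minimal models and the canonical model. The singularity need not be isolated or rational.

For a divisor $E$ over $X$, let $a(E)$ be the least order along $E$ of a section of $\omega_X$. This is the discrepancy if $X$ is Gorenstein. For surfaces we obtain a necessary and sufficient condition (Theorem~\ref{th:surf}).

\begin{itheorem}\label{th:II}
Let $X$ be any normal surface singularity. A normal modification $Y\to X$ is the blow-up at a reflexive module if and only if $a(E)\le0$ for every exceptional curve $E\subset Y$. The normalization of the blow-up at a reflexive module is again the blow-up at a reflexive module.
\end{itheorem}

As a consequence we have the following (Corollary~\ref{cor:surf}).

\begin{icorollary}
The minimal resolution of every normal surface singularity is the blow-up at a reflexive module.
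\end{icorollary}

Theorem~\ref{th:II} has an analogue for morphisms of any dimension with one-dimensional fibres (Corollary~\ref{cor:one}). With no restriction on the fibres we prove the following (Theorem~\ref{th:dom}).

\begin{itheorem}\label{th:IV}
Let $X$ be a normal Cohen--Macaulay singularity of any dimension. Any finitely many divisors $E$ over $X$ with $a(E)\le 0$ appear on the blow-up at a single MCM module. If $X$ is Gorenstein, every projective crepant resolution and every minimal model of $X$ is dominated by the blow-up at an MCM module.
\end{itheorem}

We do not know whether domination can be improved to equality when some fibre has dimension at least three.

The proofs rest on two facts. First, the Cohen--Macaulay approximation of the module of sections of a suitable vector bundle on $Y$ splits locally on $Y$, away from the divisors of positive discrepancy (Lemma~\ref{lem:split}). This extends the universal extensions of \cite{AV,Wu,VdB}, and gives Theorem~\ref{th:IV}. It gives equality when we can find a very positive bundle $G$ with $H^i(Y,G^\vee\otimes\omega_Y)=0$ for $i\ge2$. For line bundles on crepant resolutions, a vanishing of this kind is a hypothesis in the work of Toda and Uehara \cite{TU}. The second fact is that in the situation of Theorem~\ref{th:I} such a bundle always exists in high rank (Proposition~\ref{prop:bundle}). We obtain it as the kernel of a generic matrix, using the theory of non-commutative rank. The passage from slope inequalities to generic matrices is in the spirit of \'Alvarez-C\'onsul and King \cite{AK}. For other recent constructions of MCM modules from resolutions, see \cite{Xu}.

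The paper is arranged as follows. In \S\ref{s:pre} we fix notation and collect the results that we quote. In \S\ref{s:app} we prove the splitting lemma and Theorem~\ref{th:IV}. In \S\ref{s:one} we treat one-dimensional fibres and classify the normal blow-ups of surfaces. In \S\ref{s:two} we prove Theorem~\ref{th:I}. In \S\ref{s:ex} we give applications and examples.

\section{Preliminaries}\label{s:pre}
This section fixes the conventions and recalls what we need on blow-ups, duality and generic matrices.

\subsection{Setting and notation}\label{ss:setting}
Throughout, $(R,\fm)$ is a complete normal Cohen--Macaulay local $\CC$-algebra of dimension $n\ge2$, with residue field $\CC$ and fraction field $\KK$. We put $X=\Spec R$, and write $x$ for its closed point and $\omega_X$ for the canonical module. Modules are finitely generated unless they are obtained by extension of scalars.

A \emph{modification} is a projective birational morphism $\pi\colon Y\to X$ with $Y$ integral. It is \emph{algebraic} if it comes from a projective birational morphism of varieties $Y_0\to X_0$ by completing $X_0$ at a closed point. We denote the scheme-theoretic closed fibre by $\Phi$. Every fibre has dimension at most $\dim\Phi$, and quasi-coherent sheaves on $Y$ have no cohomology above this degree.

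For a module $M$ we write $M\cO_Y=\pi^*M/\mathrm{tor}$, a subsheaf of the constant sheaf $M\otimes\KK$. Its sections on an affine open set $\Spec S$ form the module $MS$. The sheaf $\omega_Y=\mathcal H^0(\pi^!\omega_X)$ is a subsheaf of $\omega_X\otimes\KK$. It is the usual canonical sheaf if $Y$ is normal.

\begin{definition}
A modification is \emph{subcrepant} if $\omega_Y\subset\omega_X\cO_Y$. For a prime divisor $E$ on a normal modification $Y$, we let $a(E)$ be the minimum of the orders along $E$ of the elements of $\omega_X$, viewed as rational sections of $\omega_Y$.
\end{definition}

Thus $a(E)\le0$ means that the inclusion holds at the generic point of $E$. If $X$ is Gorenstein and $Y$ is normal, subcrepant means $K_{Y/X}\le0$. For resolutions of surfaces this is called \emph{small with respect to the Gorenstein form} in \cite{BR,Ro}. By the negativity lemma \cite[Lemma~3.39]{KM}, the minimal models and the canonical model of a Gorenstein $X$ are subcrepant.

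\subsection{Blowing up at a module}
If $M$ has rank $r$, then $\Bl_M(X)$ is the closure of the generic point in the Grassmannian $\Grass_r(M)$ of locally free quotients of rank $r$. An open subset $U$ of a modification maps to $\Bl_M(X)$ over $X$ if and only if $M\cO_U$ is locally free \cite{Vi}.

Points of two modifications $Y$ and $B$ \emph{correspond} if they are the images of one point of the closure $Y'$ of the generic point in $Y\times_XB$.

\begin{lemma}\label{lem:compare}
Let $0\to Q\to M\to N\to0$ be exact, $Y=\Bl_N(X)$ and $B=\Bl_M(X)$. Let $U\subset Y$ be an open set on which
\[0\to Q\cO_Y\to M\cO_Y\to N\cO_Y\to0\]
is exact. Then $B\dashrightarrow Y$ is a morphism near every point corresponding to a point of $U$. If $U=Y$ and $Q\cO_Y$ is locally free, then $B\cong Y$.
\end{lemma}
\begin{proof}
The sequence splits locally on $U$, because $N\cO_Y$ is locally free. So the analogous sequence on $Y'$ is exact over $U$. Put $\mathcal N=M\cO_B/Q\cO_B$. Since $M\cO_B$ is locally free, the pull-back of $\mathcal N$ to $Y'$ is $M\cO_{Y'}/Q\cO_{Y'}$. Over $U$ this is the vector bundle $N\cO_{Y'}$. Hence, at a point $b$ corresponding to a point of $U$, the fibre of $\mathcal N$ has dimension equal to the generic rank. Therefore $\mathcal N$ is locally free near $b$. Being a quotient of $N\otimes\cO_B$ of the same rank, it equals $N\cO_B$ there. This proves the first claim. Under the additional hypotheses $M\cO_Y$ is locally free, which gives the inverse morphism $Y\to B$.
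\end{proof}

\begin{definition}
A vector bundle $G$ of rank $r>0$ on $Y$ is an \emph{embedding bundle} if it is globally generated, $H^i(Y,G)=0$ for $i>0$, and $Y\to\Grass_r(H^0(Y,G))$ is a closed immersion.
\end{definition}

In this case $N=H^0(Y,G)$ satisfies $N\cO_Y=G$ and $Y=\Bl_N(X)$. High powers of an ample line bundle are embedding bundles.

\subsection{Vanishing, duality and approximations}
We shall often assume that
\begin{equation}\label{eq:GR}
Y\text{ is normal and Cohen--Macaulay, and }H^i(Y,\omega_Y)=0\text{ for }i>0.
\end{equation}
This holds if $Y$ has rational singularities, by Grauert--Riemenschneider vanishing (see \cite{Mu} for complete rings). It also holds for every normal surface $Y$, since the direct image of the canonical sheaf of a resolution has finite colength in $\omega_Y$.

Let $Y$ be Cohen--Macaulay and $G$ a vector bundle. Grothendieck duality gives
\begin{equation}\label{eq:dual}
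H^i(Y,G^\vee\otimes\omega_Y)\cong\Ext^i_R(\RG(Y,G),\omega_X).
\end{equation}
Moreover the cup product
\begin{equation}\label{eq:formal}
H^i_\Phi(Y,G)\times H^{n-i}(Y,G^\vee\otimes\omega_Y)\to H^n_\Phi(Y,\omega_Y)
\end{equation}
identifies each factor with the Matlis dual of the other \cite[p.~188]{Li2}.

By Auslander and Buchweitz \cite{AB}, every module $N$ has a \emph{Cohen--Macaulay approximation}. This is an exact sequence $0\to Q\to M\to N\to 0$ in which $M$ is MCM and $Q$ has a finite resolution by finite direct sums of copies of $\omega_X$. If $\Ext^i_R(N,\omega_X)=0$ for $i\ge2$, we may take $Q=\omega_X^{\,l}$, using the extension defined by $l$ generators of $\Ext^1_R(N,\omega_X)$.

\subsection{Generic matrices}
Let $\mathsf A$ be a vector space of linear maps $\sU\to\sW$ between finite-dimensional complex vector spaces. Its \emph{non-commutative rank} is
\[r=\min_{\sU'\subset\sU}\big(\dim\sU/\sU'+\dim\mathsf A\sU'\big).\]
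For some $1\le k\le r+1$ there is a $k\times k$ matrix with entries in $\mathsf A$ whose rank, as a map $\sU^k\to\sW^k$, is $kr$. This is the main theorem of \cite{IQS}; see also \cite{FR,DM}. (Rectangular matrices reduce to square ones by adding zeros.) Taking block diagonal matrices, the same holds for all multiples of $k$.

\begin{lemma}\label{lem:matrix}
Let $\sB\times\sU\to\sW$ be a bilinear map of finite-dimensional vector spaces. Let $t\ge1$, and let $k$ be a positive multiple of $(\dim\sW+1)!$. View $\varphi\in\sB^{k\times l}$ as a map $\sU^l\to\sW^k$.
\begin{enumerate}
\item If $t\dim\sU'\le\dim\sB\sU'$ for all $\sU'\subset\sU$, then a general $\varphi\in\sB^{k\times kt}$ is injective.
\item If $t\dim(\sU/\sU')\ge\dim(\sW/\sB\sU')$ for all $\sU'\subset\sU$, then for every $j\ge0$ the non-surjective $\varphi\in\sB^{k\times(kt+j)}$ form a closed set of codimension greater than $j$.
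\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathsf A$ be the space of maps $\sU^t\to\sW$ given by $\sB^{1\times t}$. A subspace of $\sU^t$ can be enlarged to $(\sU')^t$, where $\sU'$ is the sum of its projections, without changing its image under $\mathsf A$. So $r=\min(t\dim\sU/\sU'+\dim\sB\sU')$. This equals $t\dim\sU$ in (1) and $\dim\sW$ in (2). We obtain (1), and (2) for $j=0$.

Let $\Sigma_j$ be the non-surjective locus. For each column, $\Sigma_j$ lies in the inverse image of $\Sigma_{j-1}$ under the projection that forgets that column. By induction these inverse images have codimension at least $j\ge 1$. A component of $\Sigma_j$ of codimension $j$ would be a component of all of them. It would then be stable under translations in every column, so it would be the whole space. This is impossible.
\end{proof}

\section{Approximations and discrepancies}\label{s:app}
In this section the dimension of the fibres is arbitrary. We first show that Cohen--Macaulay approximations split on the subcrepant part of a modification.

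\begin{lemma}\label{lem:split}
Assume \eqref{eq:GR}. Let $G$ be an embedding bundle, $N=H^0(Y,G)$, and $0\to Q\to M\to N\to0$ a Cohen--Macaulay approximation. Let $U=\Spec S\subset Y$ be an affine open set with $\omega_Y(U)\subset\omega_XS$. Then
\[0\to QS\to MS\to NS\to0\]
is split exact.
\end{lemma}
\begin{proof}
Since $\Hom(\omega_X,\omega_X)=R$, the resolution of $Q$ has the form $\omega_X\otimes P$, where $P$ is a bounded complex of finite free modules in degrees $\le0$. The class of the extension is a morphism
\[e\colon N=\RG(Y,G)\to\omega_X\otimes P[1]\]
in the derived category of $R$. By Grothendieck duality there is a morphism $\varepsilon\colon G\to\omega_Y\otimes_RP[1]$ in the derived category of $Y$ such that $e$ is $\RG(\varepsilon)$ followed by the trace. By \eqref{eq:GR} we have $\RG(Y,\omega_Y\otimes P)=H^0(Y,\omega_Y)\otimes P$, and the trace is induced by the inclusion $H^0(Y,\omega_Y)\subset\omega_X$.

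Consider the map
\[\omega_Y(U)\otimes P^0\subset\omega_XS\otimes P^0\to QS.\]
It vanishes on the image of $\omega_Y(U)\otimes P^{-1}$, because it does so after tensoring with $\KK$. It therefore defines a map of complexes $\gamma\colon\omega_Y(U)\otimes P\to QS$. On $H^0(Y,\omega_Y)\otimes P$, the map $\gamma$ agrees with the trace followed by $Q\to QS$. Hence the image of $e$ in $\Ext^1_R(N,QS)$ is the composition
\[N\to G(U)\xrightarrow{\ \varepsilon|_U\ }\omega_Y(U)\otimes P[1]\xrightarrow{\ \gamma\ }QS[1].\]
Now $\varepsilon|_U$ is a morphism in the derived category of $S$ from a projective module to a complex in negative degrees. So it is zero.

It follows that $Q\to QS$ extends to an $R$-linear map $M\to QS$. This induces an $S$-linear retraction $MS\to QS$. Thus $MS/QS$ is torsion-free. It is a quotient of $N\otimes S$ of the same rank, so it is $NS$.
\end{proof}

The next result contains Theorem~\ref{th:IV}. For the assertion on divisors, apply it to a resolution on which they all appear.

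\begin{theorem}\label{th:dom}
Let $Y$ be a modification satisfying \eqref{eq:GR}. There is an MCM module $M$ with the following properties.
\begin{enumerate}
\item For every prime divisor $E\subset Y$ with $a(E)\le0$, the map $Y\dashrightarrow\Bl_M(X)$ is an isomorphism near the generic point of $E$.
\item If $Y$ is subcrepant, there is a morphism $\Bl_M(X)\to Y$ over $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be any embedding bundle and $M$ a Cohen--Macaulay approximation of $H^0(Y,G)$. Put $B=\Bl_M(X)$. By Lemma~\ref{lem:split}, Lemma~\ref{lem:compare} applies to the open set $U$ on which $\omega_Y\subset\omega_X\cO_Y$. This gives (2). In (1), the generic point of $E$ lies in $U$. If $b\in B$ is the centre of $E$, we obtain $\cO_{Y,E}\subset\cO_{B,b}\subset\cO_{Y,E}$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $Y$ be a subcrepant modification satisfying \eqref{eq:GR}, with $\omega_X\cO_Y$ invertible. Suppose that there is an embedding bundle $G$ with $H^i(Y,G^\vee\otimes\omega_Y)=0$ for $i\ge2$. Then $Y\cong\Bl_M(X)$ for an MCM module $M$.
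\end{proposition}
\begin{proof}
By \eqref{eq:dual}, the module $N=H^0(Y,G)$ has an approximation with $Q=\omega_X^{\,l}$. Then $Q\cO_Y$ is locally free, and Lemmas~\ref{lem:split} and~\ref{lem:compare} give the result.
\end{proof}

\section{Fibres of dimension one}\label{s:one}
We now prove a converse. It uses the equations of the diagonal of a Grassmannian, as in Beilinson's resolution. The blow-up is not assumed to be normal.

\begin{theorem}\label{th:nec}
Let $M$ be an MCM module. If the fibres of $Y=\Bl_M(X)\to X$ have dimension at most one, then $Y$ and its normalization are subcrepant.
\end{theorem}
\begin{proof}
Put $\cM=M\cO_Y$ and $\mathcal H=\cM^\vee\otimes\omega_Y$. Let $j\colon U=\Spec S\to Y$ be an affine open subset. Choose generators $\kappa_1,\dots,\kappa_k$ of the torsion submodule of $M\otimes_RS$. They define sections of the pull-back of $\cM$ from the first factor of $Y\times_XU$. Their common zero scheme is the locus where the quotients of $M$ coming from the two factors coincide. Since $Y\subset\Grass_r(M)$, this is the graph of $j$. We therefore have an exact sequence on $Y$,
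\[\mathcal H\otimes_RS^k\to\omega_Y\otimes_RS\to j_*j^*\omega_Y\to0.\]

Let $\mathcal D$ be the cone of the map $\mathcal H\Lt_RS^k\to\omega_Y\Lt_RS$ defined by the $\kappa_i$. It lies in degrees $\le0$, and $\mathcal H^0(\mathcal D)=j_*j^*\omega_Y$. As $Y$ has cohomological dimension at most one, the natural map
\[\rho\colon H^0(Y,\mathcal D)\to\omega_Y(U)\]
is surjective. By the projection formula there is a triangle
\[\RG(Y,\mathcal H)\Lt_RS^k\xrightarrow{\ \kappa\ }\RG(Y,\omega_Y)\Lt_RS\to\RG(Y,\mathcal D).\]

The trace $\RG(Y,\omega_Y)\to\omega_X$ induces $\tau\colon\RG(Y,\omega_Y)\Lt_RS\to\omega_XS$. We claim that $\tau\kappa=0$. Multiplication followed by the trace is a map $M\Lt_R\RG(Y,\mathcal H)\to\omega_X$. It is adjoint to a map
\[\RG(Y,\mathcal H)\to\mathrm{R}\!\Hom_R(M,\omega_X)=\Hom_R(M,\omega_X),\]
where the equality holds because $M$ is MCM. So the $i$-th component of $\tau\kappa$ factors through a map $\Hom_R(M,\omega_X)\Lt_RS\to\omega_XS$. The source of this map lies in degrees $\le 0$, so the map is determined by its effect on $H^0$. There it is evaluation at $\kappa_i$, which vanishes because $\kappa_i$ is torsion. This proves the claim.

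Hence $\tau$ extends to $\RG(Y,\mathcal D)$ and gives $\rho'\colon H^0(Y,\mathcal D)\to\omega_XS$. After tensoring with $\KK$, the triangle is concentrated in degree zero and $\kappa$ vanishes. Both $\rho$ and $\rho'$ then become the identity of $\omega_X\otimes\KK$. Thus $\rho=\rho'$ as maps to $\omega_X\otimes\KK$, and $\omega_Y(U)\subset\omega_XS$.

Finally, the normalization $\nu\colon Y^\nu\to Y$ satisfies $\nu_*\omega_{Y^\nu}\subset\omega_Y$, so it is subcrepant too.
\end{proof}

\begin{corollary}\label{cor:one}
Let $Y$ be a modification with rational singularities and fibres of dimension at most one. Assume that $\omega_X\cO_Y$ is invertible, for instance that $X$ is Gorenstein. Then $Y$ is the blow-up at an MCM module if and only if it is subcrepant.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th:nec} with Proposition~\ref{prop:crit}, whose vanishing hypothesis is automatic.
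\end{proof}

For surfaces, where MCM means reflexive, both assumptions on $Y$ can be removed. The proof uses extensions by $\cO_Y$ in place of $\omega_X$, and a duality argument close to Kahn's description of full sheaves \cite{Ka}.

\begin{theorem}\label{th:surf}
Let $X$ be a normal surface singularity and $Y$ a normal modification. The following are equivalent.
\begin{enumerate}
\item $Y$ is the blow-up at a reflexive module.
\item $Y$ is the normalization of the blow-up at a reflexive module.
\item $Y$ is subcrepant.
\item $a(E)\le0$ for every exceptional curve $E\subset Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear, and (2)$\Rightarrow$(3) is Theorem~\ref{th:nec}. Assume (4).

Let $J$ be the sheaf of rational functions $f$ with $f\omega_X\subset\omega_Y$. By (4) and normality, $J\subset\cO_Y$. The map $J\otimes_R\omega_X\to\omega_Y$ is surjective in codimension one. Let $A$ be an embedding line bundle and $N=H^0(Y,A)$. Choose generators $e_1,\dots,e_l$ of the $R$-module $H^1(Y,A^{-1}\otimes J)$. Since $H^2$ vanishes on $Y$, and sheaves of finite length have no $H^1$, the classes $we_i$ with $w\in\omega_X$ generate $H^1(Y,A^{-1}\otimes\omega_Y)$. The images of the $e_i$ in $H^1(Y,A^{-1})$ define an extension
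\begin{equation}\label{eq:ext}
0\to\cO_Y^{\,l}\to\cM\to A\to0.
\end{equation}
Put $M=H^0(Y,\cM)$ and $Y^*=Y\setminus\Phi=X\setminus\{x\}$. We write $\partial\colon H^i(Y^*,-)\to H^{i+1}_\Phi(Y,-)$ for the boundary maps.

We first show that $H^1(Y,J)\to H^1(Y,\cO_Y)$ is zero. Since $H^1(Y,\omega_Y)=0$, every element of $H^1_\Phi(Y,\omega_Y)$ has the form $\partial w$ with $w\in H^0(Y^*,\omega_Y)=\omega_X$. Let $c\in H^1(Y,J)$. The pairing \eqref{eq:formal} of $\partial w$ with the image of $c$ is $\pm\partial(wc|_{Y^*})$. This vanishes, because $wc\in H^1(Y,\omega_Y)=0$. So the image of $c$ is zero.

For $s\in N$, the obstructions $se_i$ to lifting $s$ to $\cM$ come from $H^1(Y,J)$, so they vanish. Thus $0\to R^l\to M\to N\to0$ is exact and $\cM=M\cO_Y$. By \eqref{eq:ext} and Lemma~\ref{lem:compare}, $Y\cong\Bl_M(X)$.

It remains to show that $M$ is reflexive, that is, $M=H^0(Y^*,\cM)$. Let $s\in H^0(Y^*,A)$ be the image of a section of $\cM$ on $Y^*$. Then $se_i=0$ in $H^1(Y^*,\cO_Y)$ for all $i$. Hence $\partial s\in H^1_\Phi(Y,A)$ pairs to zero with every $we_i$. By \eqref{eq:formal}, $\partial s=0$, so $s\in N$. As $M\to N$ is surjective and $H^0(Y^*,\cO_Y)=R$, the claim follows.
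\end{proof}

On a resolution of a surface, any set of exceptional curves can be contracted to give a normal modification. One uses the semiample divisor formed by a transversal curvette on each remaining curve. Hence the normal modifications of $X$ correspond to the finite sets of divisors over $x$.

\begin{corollary}\label{cor:surf}
Let $X$ be a normal surface singularity, and $\mathcal E$ the set of divisors $E$ over $x$ with $a(E)\le0$.
\begin{enumerate}
\item The normal blow-ups of $X$ at reflexive modules are in bijection with the finite subsets of $\mathcal E$.
\item The minimal resolution, and every partial resolution that it dominates, is the blow-up at a reflexive module.
\item The set $\mathcal E$ is finite if and only if $X$ is rational.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) restates Theorem~\ref{th:surf}.

For (2), let $Y$ be the minimal resolution. Let $g\colon Y\to Y'$ contract the curves that are not in $\mathcal E$, and suppose that $g^{-1}(y)$ is a curve for some $y\in Y'$. By the implication (4)$\Rightarrow$(3), we have $\omega_{Y',y}\subset\omega_X\cO_{Y',y}$. So every element of $\omega_{Y',y}$ is a regular form on $Y$ near $g^{-1}(y)$ that vanishes along $g^{-1}(y)$. In particular $g_*\omega_Y=\omega_{Y'}$ at $y$, so $y$ is a rational singularity. But $\omega_Y$ is $g$-nef, and nef line bundles on a resolution of a rational singularity are globally generated \cite[Theorem~12.1]{Li1}. This is a contradiction. Hence all exceptional curves of $Y$ lie in $\mathcal E$.

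For (3), if $X$ is rational then $\omega_X\cO_Y=\omega_Y$ on the minimal resolution, so $\mathcal E$ consists of its curves. Otherwise some $E$ has $a(E)\le-1$. Blowing up a general point of $E$ then gives an element of $\mathcal E$, and there are infinitely many such points.
\end{proof}

\section{Fibres of dimension two}\label{s:two}
In this section $Y\to X$ is an algebraic modification with $\dim\Phi=2$, and $Y$ is either smooth or a threefold with canonical singularities. We construct the bundle required by Proposition~\ref{prop:crit}.

\subsection{A numerical inequality}
For surfaces the next lemma says that $-\Gamma^2/2>0$. The use of Frobenius to prove positivity of a Chern character goes back to Peskine--Szpiro and Roberts; see \cite{Rob}.

\begin{lemma}\label{lem:frob}
Let $H$ be a complex variety of dimension $h\ge 2$ which is smooth, or is a surface with Du Val singularities. Suppose that $H$ has a projective morphism to an affine variety, generically finite onto its image, with fibres of dimension at most one. Let $\Gamma\subset H$ be a one-dimensional closed subscheme supported in a fibre. Then
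\[\chi(\cO_\Gamma)+\tfrac12K_H\cdot\Gamma>0.\]
\end{lemma}
\begin{proof}
In the Du Val case, let $\mu\colon\tilde H\to H$ be the minimal resolution and $\tilde\Gamma=\mu^{-1}(\Gamma)$. The ideal of $\tilde\Gamma$ and the sheaf $\cO_{\tilde\Gamma}$ are relatively globally generated, so $R^1\mu_*$ vanishes on both. Thus $\cO_\Gamma\to\mu_*\cO_{\tilde\Gamma}$ is surjective with kernel of finite length, and $\chi(\cO_\Gamma)\ge\chi(\cO_{\tilde\Gamma})$. Also $K_{\tilde H}\cdot\tilde\Gamma=K_H\cdot\Gamma$. So we may assume that $H$ is smooth.

Choose a smooth projective compactification of $H$. By Riemann--Roch, the number in question is $\ch_h(\cO_\Gamma)$. Spreading out and reducing modulo a large prime $p$ preserves this number and the hypotheses. We may thus work over an algebraically closed field of characteristic $p$.

Let $A$ be a globally generated line bundle on $H$ with $H^1(H,A)=0$. For a power $q$ of $p$, let $\Gamma_q$ be defined by the $q$-th Frobenius power of the ideal of $\Gamma$. The bound on the fibres gives $H^1(\Gamma_q,A)=0$. Frobenius is flat, and its pull-back multiplies $\ch_i$ by $p^i$. Therefore
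\begin{equation}\label{eq:RR}
h^0(\Gamma_q,A)=q^h\ch_h(\cO_\Gamma)+q^{h-1}\big(A-\tfrac12K_H\big)\cdot\Gamma.
\end{equation}

Fix a closed point $y\in\Gamma$, local coordinates at $y$, and a section $s$ of $A$ with $s(y)\ne0$. The exponent of the least monomial of a power series, in the graded lexicographic order, defines a valuation of the function field of $H$ with value group $\mathbb Z^h$. This field is finite over the fraction field of $H^0(H,\cO_H)$. So there are global functions $f_1,\dots,f_h$ with linearly independent values. Let $c$ bound their orders at $y$. The monomials in the $f_i$ of degree less than $q/c$ have distinct least monomials, of degree less than $q$. They are therefore linearly independent modulo $\fm_y^q$, which contains the ideal of $\Gamma_q$. Multiplying them by $s$, we see that the left side of \eqref{eq:RR} is at least a positive constant times $q^h$. Hence $\ch_h(\cO_\Gamma)>0$.
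\end{proof}

Fix a very ample line bundle $A=\cO(1)$ on the algebraic model $Y_0$. Let $E_1,\dots,E_s$ be the two-dimensional components of $\Phi_{\mathrm{red}}$. For a coherent sheaf $T$ on $\Phi$, let $[T]$ be its two-dimensional cycle, and define $\beta(T)$ by
\[\chi(T(m))=\tfrac12(A^2\cdot[T])\,m^2+\beta(T)\,m+\chi(T).\]
The function $\beta$ is additive, and $\beta(T)\ge0$ if $\dim T\le1$. For a cycle $Z=\sum z_iE_i$ put
\[\ell(Z)=-\tfrac12K_Y\cdot A\cdot Z,\qquad\lambda_m(Z)=\tfrac12(A^2\cdot Z)\,m^2+\ell(Z)\,m.\]
Let $\omega_\Phi$ be the dualizing sheaf of $\Phi$, so that $\Hom(T,\omega_\Phi)=H^2(\Phi,T)^*$, and put
\[\cP=\mathcal Hom(\omega_Y|_\Phi,\omega_\Phi).\]
The sheaves $\omega_\Phi$ and $\cP$ are pure of dimension two.

\begin{lemma}\label{lem:slope}
We have $\beta(T)>\ell([T])$ for every quotient $T$ of $\cO_\Phi$ with $[T]\ne0$, and $\beta(\cS)<\ell([\cS])$ for every non-zero subsheaf $\cS\subset\cP$.
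\end{lemma}
\begin{proof}
Let $T$ be a quotient of $\cO_\Phi$ or of $\omega_Y|_\Phi$, with $[T]\ne0$. Take a general hyperplane section $H$ of $Y_0$. After shrinking $X_0$, its components satisfy the hypotheses of Lemma~\ref{lem:frob}, by Bertini's theorem and \cite[Lemma~5.17]{KM}. The sheaf $\omega_{Y_0}$ is invertible along $H$, and $K_H=(K_Y+A)|_H$. So $T|_H$ is $\cO_\Gamma$ or $\omega_Y\otimes\cO_\Gamma$ respectively, for a subscheme $\Gamma\subset H$ with cycle $H\cdot[T]$. We also have $\beta(T)=\chi(T|_H)+\frac12A\cdot\Gamma$. It follows that $\chi(\cO_\Gamma)+\frac12K_H\cdot\Gamma$ equals $\beta(T)-\ell([T])$ in the first case, and $\beta(T)+\ell([T])$ in the second. By Lemma~\ref{lem:frob} these numbers are positive. This proves the first assertion.

For the second, put $\cS'=\mathcal Hom(\cS,\omega_\Phi)$. Then $h^0(\cS'(m))=h^2(\cS(-m))$. Since $\cS$ is pure, $h^0(\cS(-m))$ and $h^1(\cS(-m))$ are bounded as $m\to\infty$. Hence $\beta(\cS')=-\beta(\cS)$. The inclusion $\cS\subset\cP$ gives a map $\omega_Y|_\Phi\to\cS'$. By duality over Artinian local rings, it is surjective at the generic points of the $E_i$, and $[\cS']=[\cS]$. Its image $T$ therefore satisfies
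\[-\beta(\cS)=\beta(\cS')\ge\beta(T)>-\ell([\cS]).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:h0}
For all sufficiently large $m$ the following hold.
\begin{enumerate}
\item $h^0(\cO_\Phi(m))-h^0(\cS(m))\ge\lambda_m([\cO_\Phi/\cS])+3$ for every ideal $\cS\subset\cO_\Phi$ with $[\cO_\Phi/\cS]\neq0$.
\item $h^0(\cS(m))\le\lambda_m([\cS])-1$ for every non-zero $\cS\subset\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a single $\cS$ this follows from Lemma~\ref{lem:slope}. Only finitely many cycles $[\cS]$ occur. So it suffices to show that any set of subsheaves of a coherent sheaf $\cF$ has finitely many members $\cS_1,\dots,\cS_u$ such that each member $\cS$ satisfies $h^0(\cS(m))\le h^0(\cS_i(m))$ for some $i$ and all $m\ge0$.

Write $\bigoplus_{m\ge0}H^0(\cF(m))$ as a quotient of a finite graded free module over a polynomial ring. To $\cS$ associate the initial submodule of the preimage of $\bigoplus_{m\ge0}H^0(\cS(m))$. An inclusion between these monomial submodules gives the desired inequality. Maclagan \cite[Theorem~1.1]{Ma} proved that every infinite set of monomial ideals contains two comparable members. The same holds for monomial submodules $\bigoplus I_je_j$: regard the $e_j$ as new variables and add all the products $e_ie_j$. So our set of monomial submodules has finitely many maximal members, and each member lies in one of them by the ascending chain condition.
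\end{proof}

\subsection{The vector bundle}
We use the standard facts that Serre vanishing is uniform on a bounded family of sheaves, and that kernels, images, cokernels and torsion filtrations in families of finite type are again bounded. They follow from generic flatness and Noetherian induction; see \cite[\S1.7]{HL} for boundedness.

\begin{proposition}\label{prop:bundle}
There is an embedding bundle $G$ on $Y$ with $H^2(Y,G^\vee\otimes\omega_Y)=0$.
\end{proposition}
\begin{proof}
We shall define $G$ as the kernel of a general map $L^{k(t+1)}\to F^k$. Here $L$ is a line bundle on $Y$, $F$ is a line bundle on a divisor, and exponents $k(t+1)$ and $k$ denote direct sums.

\smallskip\noindent\emph{Step 1: the choice of $L$.}
Let $\Xi$ be the Hilbert scheme of subschemes $\xi\subset\Phi$ of length at most two, including the empty one. Let $I_\xi\subset\cO_\Phi$ be the ideal of $\xi$. Choose an exact sequence
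\begin{equation}\label{eq:m}
0\to\mathcal R\to\cO_Y^{\,u}\to\fm\cO_Y\to0.
\end{equation}
Take $L=A^{\otimes m}$, with $m$ so large and divisible that:
\begin{itemize}
\item Lemma~\ref{lem:h0} holds, and $\lambda=\lambda_m$ takes positive integer values on the $E_i$;
\item $L$, $L\otimes\mathcal R$, $L\otimes\fm\cO_Y$ and all the $L\otimes I_\xi$ have no higher cohomology;
\item all the $L\otimes I_\xi$ are globally generated.
\end{itemize}
Let $\cF$ denote either $\cP$ or one of the $I_\xi$, and put $\sU=H^0(L\otimes\cF)$. A subspace $\sU'\subset\sU$ generates a subsheaf $L\otimes\cS$ of $L\otimes\cF$. Put $T=\cF/\cS$. The pairs $(\cF,\sU')$ are parametrized by a scheme of finite type, so the sheaves $\cS$ and $T$ form bounded families.

\smallskip\noindent\emph{Step 2: the choice of $F$.}
Let $D\subset Y$ be a general hypersurface section of large degree, and put $C=D\cap\Phi$. Then $D$ contains no associated point of $\cO_\Phi$ or $\cP$. The one-dimensional components of $C$ are the integral curves $C_i=D\cap E_i$. The one-dimensional associated subvarieties of the sheaves $T$ have bounded degree, so we may assume that no $C_i$ is among them. Consequently, if $[T]=\sum z_iE_i$, the one-dimensional cycle of $T|_D$ is $\sum z_iC_i$.

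Choose a line bundle on $C$ of degree $\lambda(E_i)$ on each $C_i$, using Cartier divisors supported at general points. It lifts to every infinitesimal neighbourhood of $C$ in $D$, because $\dim C=1$. Since $R$ is complete, it extends to a line bundle $F_1$ on $D$, which is ample. Put
\[F=F_1^{\otimes t},\qquad\sB=H^0(C,F\otimes L^{-1}),\qquad\sW=H^0(C,F\otimes\cF).\]
Multiplication gives a bilinear map $\sB\times\sU\to\sW$. For $t$ large, independently of $(\cF,\sU')$, the sequence
\[\sU'\otimes(F\otimes L^{-1})|_C\to F\otimes\cF\to F\otimes T\to0\]
remains exact on global sections, and $F\otimes T$ has no higher cohomology. Thus $\sW/\sB\sU'=H^0(F\otimes T)$ has dimension $t\lambda([T])+\chi(T|_D)$. Comparing with the case $\sU'=0$, we find a constant $c$, independent of $t$, $\cF$ and $\sU'$, such that
\begin{equation}\label{eq:est}
\dim(\sW/\sB\sU')\le t\lambda([T])+c,\qquad\dim\sB\sU'\ge t\lambda([\cS])-c.
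\end{equation}
We fix $t\ge c+\lambda([\cP])$. We also take it so large that $F$ is globally generated, that $F$, $F\otimes\mathcal R$ and the $F\otimes I_\xi$ have no higher cohomology, that $H^0(D,F)\otimes_R\CC=H^0(C,F)$, and that $H^0(D,F\otimes L^{-1})\to\sB$ is surjective.

\smallskip\noindent\emph{Step 3: the choice of the matrix.}
Let $\cF=I_\xi$. We claim that $t\dim(\sU/\sU')\ge\dim(\sW/\sB\sU')$. If $\sU'=\sU$, then $T=0$ and both sides vanish. Otherwise
\[\dim(\sU/\sU')\ge\lambda([T])+1.\]
This is trivial if $[T]=0$. If $[T]\ne0$ it follows from Lemma~\ref{lem:h0}(1), since $\dim\sU\ge h^0(\cO_\Phi(m))-2$ and $\sU'\subset H^0(\cS(m))$. The claim now follows from \eqref{eq:est}.

Let $\cF=\cP$ and $\sU'\ne0$. By Lemma~\ref{lem:h0}(2) and \eqref{eq:est},
\[(t+1)\dim\sU'\le(t+1)(\lambda([\cS])-1)\le t\lambda([\cS])-c\le\dim\sB\sU'.\]

The dimensions of the spaces $\sW$ are bounded. Choose $k\ge\dim\Xi$ divisible by all the numbers $(\dim\sW+1)!$, and put $l=k(t+1)$. By Lemma~\ref{lem:matrix}, a general $\varphi\in\sB^{k\times l}$ has the following properties:
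\begin{align}
&H^0(L\otimes\cP)^l\to H^0(F\otimes\cP)^k\quad\text{is injective;}\label{eq:inj}\\
&H^0(L\otimes I_\xi)^l\to H^0(F\otimes I_\xi)^k\quad\text{is surjective for every }\xi\in\Xi.\label{eq:sur}
\end{align}
Indeed, the spaces in \eqref{eq:sur} form vector bundles on $\Xi$, and for each $\xi$ the bad matrices have codimension greater than $k\ge\dim\Xi$.

\smallskip\noindent\emph{Step 4: the kernel.}
Lift the entries of $\varphi$ to $H^0(D,F\otimes L^{-1})$. This gives a map $L^l\to F^k$ on $Y$. By \eqref{eq:sur} for $\xi=\emptyset$ and Nakayama's lemma, it is surjective on global sections, and hence surjective. Define $G$ by
\begin{equation}\label{eq:G}
0\to G\to L^l\to F^k\to0.
\end{equation}
Since $D$ is a Cartier divisor, $G$ is locally free. We have $H^i(Y,G)=0$ for $i>0$. The sequence \eqref{eq:G} remains exact after tensoring with $\mathcal R$, $I_\xi$ or $\cP$, because a local equation of $D$ is a non-zero-divisor on these sheaves.

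Tensoring with $\mathcal R$ gives $H^2(G\otimes\mathcal R)=0$. Then \eqref{eq:m} gives $H^1(G\otimes\fm\cO_Y)=0$, so $H^0(Y,G)\to H^0(\Phi,G)$ is surjective. Tensoring with $I_\xi$ and using \eqref{eq:sur} gives $H^1(G\otimes I_\xi)=0$. Hence $H^0(Y,G)\to H^0(G|_\xi)$ is surjective for every $\xi\in\Xi$. Thus $G$ is globally generated, and the map to the Grassmannian separates the points and tangent vectors of $\Phi$. It is a closed immersion on $\Phi$, and so on $Y$, which is proper over the local scheme $X$. Therefore $G$ is an embedding bundle.

Finally, $H^2$ is right exact on $Y$, so
\[H^2(Y,G^\vee\otimes\omega_Y)\otimes_R\CC=H^2(\Phi,G^\vee\otimes\omega_Y|_\Phi)=H^0(\Phi,G\otimes\cP)^*.\]
The last group vanishes by \eqref{eq:inj}. Nakayama's lemma completes the proof.
\end{proof}

We can now prove Theorem~\ref{th:I}, in a form that does not require $X$ to be Gorenstein. Note that a modification of a threefold always has fibres of dimension at most two.

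\begin{theorem}\label{th:two}
Let $Y\to X$ be an algebraic modification with fibres of dimension at most two, where $Y$ is smooth or is a threefold with canonical singularities. If $\omega_X\cO_Y$ is invertible and contains $\omega_Y$, then $Y\cong\Bl_M(X)$ for an MCM module $M$.
\end{theorem}
\begin{proof}
Canonical singularities are rational, so \eqref{eq:GR} holds. Apply Proposition~\ref{prop:crit}. If $\dim\Phi\le1$, use any embedding bundle. If $\dim\Phi=2$, use the bundle of Proposition~\ref{prop:bundle}.
\end{proof}

\section{Applications and examples}\label{s:ex}
\subsection{Matrix factorizations}
Let $X=\{f=0\}$ be a hypersurface. By Eisenbud \cite{Ei}, every MCM module is the cokernel of a square matrix $\Theta$ that is part of a factorization $\Theta\Psi=\Psi\Theta=f\cdot\mathrm{Id}$. Its blow-up is the closure of the graph of the rational map $p\mapsto\operatorname{im}\Theta(p)$ from $X$ to a Grassmannian. This is the Grassmann blow-up of \cite{CM}. Theorem~\ref{th:I} therefore extends the Curto--Morrison realization of small resolutions as follows.

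\begin{corollary}
Every minimal model of a normal threefold hypersurface singularity, and its canonical model, is the Grassmann blow-up of a matrix factorization. In particular this holds for every projective crepant resolution.
\end{corollary}

\subsection{Normality}
Theorem~\ref{th:nec} also bounds the failure of normality.

\begin{corollary}
Let $X$ be Gorenstein and $M$ an MCM module such that $Y=\Bl_M(X)$ has fibres of dimension at most one. Let $\nu\colon Y^\nu\to Y$ be the normalization. Then $K_{Y^\nu/X}\le0$, and the ideal $\nu_*\cO(K_{Y^\nu/X})$ is contained in the conductor. In particular $Y$ is normal if $Y^\nu$ is crepant, which is always the case if $X$ is canonical.
\end{corollary}
\begin{proof}
Trivialize $\omega_X$. Then $\nu_*\cO(K_{Y^\nu/X})=\nu_*\omega_{Y^\nu}\subset\omega_Y\subset\cO_Y$, and the first sheaf is a module over $\nu_*\cO_{Y^\nu}$.
\end{proof}

For a special module on a Gorenstein surface, $Y^\nu$ is crepant by \cite{BR} and \cite[Theorem~1]{Ro}. So we recover the normality theorem \cite[Theorem~2]{Ro}.

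\subsection{Examples}
\begin{example}
Let $X=\{x^3+y^3+z^3=0\}$. The elliptic curve $E$ on the minimal resolution has $a(E)=-1$. For $p\in E$, let $E_{p,1}$ be the blow-up of $p$, and let $E_{p,k+1}$ be the blow-up of the point $E\cap E_{p,k}$. These divisors have discrepancy zero, and all other divisors over the vertex have positive discrepancy. So the normal blow-ups at reflexive modules correspond to the finite subsets of $\{E\}\cup\{E_{p,k}\}$. The subsets that omit $E$ are those given by the special modules of \cite{BR}. The subset $\{E\}$ is given by the fundamental module, whose blow-up is computed in \cite[\S5]{Ro}.
\end{example}

\begin{example}
Let $Y\to X$ be a small modification with $Y$ normal, so that $H^0(Y,\omega_Y)=\omega_X$. Then $Y$ is subcrepant exactly when $\omega_Y$ is globally generated. By Theorem~\ref{th:nec}, a flipping contraction of a terminal threefold is never the blow-up at an MCM module. By Corollary~\ref{cor:one}, the flipped side is such a blow-up whenever its canonical sheaf is invertible and globally generated.
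\end{example}

\begin{example}
The bound on the fibres in Theorem~\ref{th:nec} is necessary. On $X=\{xy=zw\}$ the ideals $(x,z)$ and $(x,w)$ are MCM, and their product is $x\fm$. The blow-up at their direct sum is therefore the blow-up of $\fm$, whose exceptional quadric has discrepancy one.
\end{example}

\begin{thebibliography}{99}
\bibitem{AK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
\bibitem{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985).
\bibitem{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989).
\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem{CM} C. Curto and D. Morrison, \emph{Threefold flops via matrix factorization}, J. Algebraic Geom. 22 (2013).
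\bibitem{Dao} H. Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010).
\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).
\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem{BR} J. Fern\'andez de Bobadilla and A. Romano-Vel\'azquez, \emph{Reflexive modules on normal Gorenstein Stein surfaces, their deformations and moduli}, arXiv:1812.06543.
\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).
\bibitem{GI} T. S. Gustavsen and R. Ile, \emph{Deformations of rational surface singularities and reflexive modules with an application to flops}, Adv. Math. 340 (2018); arXiv:1609.01033.
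\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018); arXiv:1512.03531.
\bibitem{Ka} C. Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. 285 (1989).
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem{Li1} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem{Li2} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem{Ma} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001).
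\bibitem{Mu} T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025).
\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem{Rob} P. Roberts, \emph{Multiplicities and Chern classes in local algebra}, Cambridge Univ. Press, 1998.
\bibitem{Ro} A. Romano-Vel\'azquez, \emph{On the blow-up of a normal singularity at maximal Cohen--Macaulay modules}, arXiv:2004.05441.
\bibitem{TU} Y. Toda and H. Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. 223 (2010).
\bibitem{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\bibitem{Vi} O. Villamayor U., \emph{On flattening of coherent sheaves and of projective morphisms}, J. Algebra 295 (2006).
\bibitem{Wu} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. 279 (1988).
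\bibitem{Xu} S. Xu, \emph{Constructing maximal Cohen--Macaulay sheaves on symplectic singularities}, arXiv:2603.11227.
\end{thebibliography}
\end{document}
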